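# Black hole entropy from the Witten index of BMN matrix quantum mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The black hole entropy attributed to the Witten index of BMN matrix quantum mechanics comes from a saddle point. That saddle was known only at leading order in small chemical potentials, and had not been shown to control any coefficient. We prove that in the trivial vacuum sector the largest coefficient up to charge $J=xN$ has entropy $2\pi\max_m\sqrt{(m^2+3)(J-mN)/6}$ at large $N$. For almost all $N$ and $N\ll J\le N^{21/20}$, we prove the black hole formula with its exact constant. In every vacuum sector we prove a double-scaling limit of the index. For one block size it is the Airy distribution, whose tail is the known saddle. Finally, at charges of order $N^2$, we solve the planar saddle-point equations with one chemical potential finite, in every one-block sector.

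**Contents.** 1 Introduction · 2 BMN index · 3 Discussion · A Giant graviton expansion

## 1 Introduction

The Berenstein–Maldacena–Nastase (BMN) matrix quantum mechanics [1] describes M-theory on a plane wave. Chang [2] wrote its Witten index as a sum of unitary matrix integrals, one for each fuzzy-sphere vacuum. In the trivial vacuum sector he used the saddle point of [3, 4],

$$\log\mathcal I=-\frac{3N^2}{2\pi^2}\Delta_1\Delta_2\Delta_3,\qquad S_{\rm BH}=2\pi\sqrt{\frac{2Q_1Q_2Q_3}{3N^2}},\tag{1}$$

as evidence for BPS black holes. Here $Q_i=M^{12}+M^{2i+2,2i+3}\ll N^2$.

This argument has two gaps. The saddle is subdominant, so it need not govern the coefficients of the index. It is also known only as $\Delta_i\to0$, and its extension to finite charges and other sectors is posed as a problem in [2].

Later work bounded the entropy from above at large charge [5], computed all sectors for $N\le9$ [6], and extended the relation to ABJM theory [7]. For $\mathcal N=4$ Yang–Mills theory, small black hole entropy has been obtained by maximizing a Cardy entropy over the number of giant gravitons [8, 9]. That computation assumes that its saddles contribute and do not cancel. We use the same idea, but prove the required bounds and the absence of cancellation.

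We obtain three results.

- Section 2.2 determines the growth of the actual equal-fugacity coefficients at charges of order $N$. It also proves (1) at equal charges, for almost all $N$ and total charge $N\ll J\le N^{21/20}$.
- Section 2.3 replaces the exponent in (1) by an exact scaling function, in every vacuum sector.
- Section 2.4 extends (1), at charges of order $N^2$, to a finite chemical potential and to all one-block sectors.

The first two are theorems. The third is a saddle-point calculation, as (1) is.

## 2 BMN index

### 2.1 Witten index

A vacuum has $n_k$ blocks of size $N_k$, with $N_1<\dots<N_K$. Put $q_i=e^{-\Delta_i}$ and $r=\sqrt{q_1q_2q_3}$. After the substitution $U_k\to(-1)^{N_k}U_k$, the index of [2] in this sector is

$$\mathcal I=\int\prod_k[dU_k]\exp\sum_{j\ge1}\sum_{k,l}\frac{\delta_{kl}-a^{(j)}_{kl}}{j}\,{\rm Tr}\,U_k^{\dagger j}\,{\rm Tr}\,U_l^j,$$

$$a^{(j)}_{kl}=\prod_{i=1}^3(1-q_i^j)\;\frac{r^{j|N_k-N_l|}-r^{j(N_k+N_l)}}{1-r^{2j}}.\tag{2}$$

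For real $\Delta_i>0$, the last factor is a principal submatrix of $(1-r^jS)^{-1}(1-r^jS^T)^{-1}$, where $S$ is the unilateral shift. Hence

$$0<\frac{\prod_i(1-q_i^j)}{(1+r^j)^2}\le a^{(j)}\le\frac{\prod_i(1-q_i^j)}{(1-r^j)^2}\le1.\tag{3}$$

The last step uses $(1-x)(1-y)\le(1-\sqrt{xy})^2$.

For exponentially decaying $\tau_j$, the Geronimo–Case–Borodin–Okounkov identity [10] states that

$$\int_{{\rm U}(n)}[dU]\,e^{\sum_j(\tau_j{\rm Tr}U^j+\bar\tau_j{\rm Tr}U^{\dagger j})/j}=e^{\sum_j|\tau_j|^2/j}\det(1-\mathcal K_n).$$

Here $\mathcal K_n(u,v)=\sum_{l\ge1}b_{u+l}\bar b_{v+l}$ for $u,v\ge n$, and

$$b(z)=\sum_ub_uz^u=\exp\sum_j\frac{\bar\tau_jz^{-j}-\tau_jz^j}{j}.$$

Following Murthy [11], we linearize the double traces by a Gaussian integral and absorb $e^{\sum|\tau_j|^2/j}$ into its measure. This gives

$$\frac{\mathcal I}{\mathcal I_\infty}=\mathbb E\prod_k\det(1-\mathcal K_{n_k}),\qquad\mathcal I_\infty=\prod_j\frac1{\det a^{(j)}}.\tag{4}$$

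The $\tau_j$ are now independent complex Gaussian $K$-vectors with covariance $j\,[(a^{(j)})^{-1}-1]$. The $k$-th determinant uses their $k$-th components.

### 2.2 Trivial vacuum sector

Take $K=N_1=1$, $n_1=N$ and $q_i=q$, and write $\mathcal I=\sum_Jd_N(J)q^J$. Thus $J=Q_1+Q_2+Q_3$, which is $j/2$ in the notation of [2]. Define

$$S_N(J)=\log\max_{J'\le J}|d_N(J')|,\qquad\sigma_m(x)=2\pi\sqrt{\frac{(m^2+3)(x-m)}6}.$$

**Theorem 1.**

(i) *For every $x>0$,*

$$\lim_{N\to\infty}\frac{S_N(xN)}{\sqrt N}=\sigma(x):=\max_{m\in\mathbb Z,\ 0\le m\le x}\sigma_m(x).$$

(ii) *Let $N\to\infty$ outside an exceptional set that has $O(X^{1/5})$ elements up to $X$. If $J/N\to\infty$ and $J\le N^{21/20}$, then*

$$S_N(J)=(1+o(1))\,\frac{2\pi}9\,\frac{\sqrt{2J^3}}{N}.$$

The last expression is $S_{\rm BH}$ at $Q_i=J/3$.

Part (i) shows how the black hole emerges. The graviton term $m=0$ dominates until $J=7N/2$, where $m$ jumps to $2$. After that, $m$ increases to $m+1$ at $x=(3m^2+3m+4)/(2m+1)$. For large $x$ we have $m\simeq2x/3$ and $\sigma(x)\simeq\frac{2\pi}9\sqrt{2x^3}$.

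The proof rests on the following lemma, proved in Appendix A. Let $E(q)=\prod_{n\ge1}(1-q^n)^{-1}$ and $\Lambda_m=C_0(m+1)^6$, with $C_0$ a large absolute integer.

**Lemma.** *There are functions $T_0=1$ and $T_m=\sum_{l=0}^{m^2+1}N^lT_{m,l}(q)$, with $q^{\Lambda_m}T_{m,l}$ holomorphic in $|q|<1$, that have the following properties.*

(a) *For every $M$,*
$$\mathcal I=E^3\sum_{m\le M}q^{mN}T_m+O\big(q^{(M+1)N-\Lambda_M}\big).$$

(b) *For $|q|=e^{-\delta}$ with $0<\delta\le1$, we have $|T_{m,l}|\le(2/\delta)^{\Lambda_m}|E|^{m^2}$.*

(c) *For $m\ge1$,*
$$T_{m,m^2+1}=E^{m^2}(1-1/q)^{-m^2}P_m\Big(\frac q{1+q}\Big),$$
*where $P_m$ is a polynomial of degree at most $m^2/4$ with $P_m(0)\ge1/(m^2+1)!$.*

#### Upper bound

Put $c=m^2+3$ and $E^3T_m=\sum_ne_m(n)q^n$. Take $M=\lfloor J/N\rfloor+1$ and $\Lambda=\Lambda_M$. Then $\Lambda$ is bounded in case (i), and is $O(N^{3/10})$ in case (ii). By (a),

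$$d_N(J')=\sum_{m\le M}e_m(J'-mN)\qquad(J'\le J).$$

Cauchy's estimate, together with (b) and $|E|\le e^{\pi^2/6\delta}$, gives

$$|e_m(n)|\le(N+|n|)^{O(\Lambda)}\exp\Big(2\pi\sqrt{c\max(n,0)/6}\Big).\tag{5}$$

Therefore $S_N(J)\le\sqrt N\sigma(J/N)+O(\Lambda\log N)$. This is the upper bound in both parts.

#### A criterion for the lower bound

For small $\delta\ge1/N$, put $L=\pi^2c/6\delta$ and $n_0=L/\delta$. Then

$$2\pi\sqrt{cn/6}-n\delta=L-\delta(\sqrt n-\sqrt{n_0})^2.\tag{6}$$

Let $\epsilon$ be small, with $\epsilon^2L\gg\Lambda\log N$. Suppose that at some point $q_*=e^{-\delta-i\phi}$ with $|\phi|\le\epsilon\delta$,

$$\log|T_m/E^{m^2}|\ge-o(\epsilon^2L).\tag{7}$$

Near the positive axis, modularity gives $\log E(e^{-\Delta})=\pi^2/6\Delta+O(|\log\Delta|)$. Hence $|E^3T_m|\ge e^{(1-\epsilon^2-o(\epsilon^2))L}$ at $q_*$.

By (5) and (6), the terms outside the window $|\sqrt{n/n_0}-1|\le2\epsilon$ contribute at most $N^{O(\Lambda)}e^{(1-3\epsilon^2)L}$. So some $n$ in the window satisfies

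$$\log|e_m(n)|\ge L+n\delta-2\epsilon^2L\ge2\pi\sqrt{cn/6}-2\epsilon^2L.\tag{8}$$

It remains to verify (7), and to check that the other values of $m$ cannot cancel this coefficient.

#### Proof of (i)

The $\sigma_m^2$ are linear functions with distinct slopes, so the maximizer is unique outside a discrete set of $x$. Since $S_N$ is monotone and $\sigma$ is continuous, it suffices to find large coefficients arbitrarily near $xN$ when the maximizer $m$ is unique. Fix $\epsilon$, and choose $\delta\asymp N^{-1/2}$ so that $n_0=(x-m)N$.

For $m=0$, (7) is trivial. For $m\ge1$, consider the holomorphic function $R=q^{\Lambda_m}T_m/E^{m^2}$. Let $q_0=\exp(-N^{-\lambda})$, with $\lambda>0$ small in terms of $m$. By (b) and (c), the highest power of $N$ dominates at $q_0$, so $|R(q_0)|\ge1$ for large $N$.

On $|q|=e^{-\delta}$ we have $\log|R|\le O(\log N)$. Seen from $q_0$, the arc $|\phi|\le\epsilon\delta$ has harmonic measure at least a constant times $\epsilon\delta N^\lambda$. Since $\log|R|$ is subharmonic, some point of the arc has

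$$\log|R|\ge-O\big(\epsilon^{-1}N^{1/2-\lambda}\log N\big).$$

This proves (7).

For small $\epsilon$, the term (8) is exponentially larger than the bound (5) on every other contribution to $d_N(mN+n)$. Letting $\epsilon\to0$ proves (i). ∎

#### Proof of (ii)

Take $m=\lfloor2J/3N\rfloor-1$ and $\epsilon=\epsilon_0/m$, with $\epsilon_0$ a small constant. Cut each dyadic range $X\le N<2X$ into $O(m)$ intervals on which $N$ varies by a factor of at most $1+\epsilon$.

On each interval choose one real $q_*=e^{-\delta}$ such that $n_0=(1+O(\epsilon))\,mN/2$ and $|P_m|\ge X^{-O(m^2)}$. Such a point exists, since otherwise Lagrange interpolation would contradict the bound on $P_m(0)$.

At this point $T_m/E^{m^2}$ is a polynomial in $N$ of degree $m^2+1$. At all but $m^2+1$ integers, its modulus is at least $2^{-m^2-1}$ times that of its leading coefficient. Moreover

$$\epsilon^2L\asymp\epsilon_0^2\sqrt{N/m}\gg\Lambda\log N.$$

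So (7) holds except at those integers. Summing over the intervals and over $m\le(2X)^{1/20}$ gives $O(X^{1/5})$ exceptions.

The coefficient (8) lies at $x'=m+n/N=3m/2+O(\epsilon_0)\le J/N$. The neighbouring transitions are at $3m/2\pm3/4+O(1/m)$. Hence $\sigma_m(x')$ exceeds every other $\sigma_{m'}(x')$ by at least a constant times $m^{-1/2}$. For small $\epsilon_0$, this gap times $\sqrt N$ exceeds the errors in (5) and (8). Therefore

$$S_N(J)\ge(1-o(1))\sqrt N\,\sigma_m(x').$$

Since $x'=J/N+O(1)$, this proves (ii). ∎

### 2.3 Small chemical potentials in every sector

Fix the block sizes and put $N_0=0$. Let $\Delta_i\to0^+$ with fixed ratios. Set $\mathcal L=2\pi/\sqrt{\Delta_1\Delta_2\Delta_3}$, and let $n_k/\mathcal L\to x_k>0$.

Let $B_1,\dots,B_K$ be independent standard Brownian bridges on $[0,1]$, each with its average subtracted. Define

$$Y_k=x_k+\dots+x_K+\frac{B_k}{\sqrt{N_k-N_{k-1}}},\qquad Y_{K+1}=0.$$

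**Theorem 2.** *In this limit,*

$$\frac{\mathcal I}{\mathcal I_\infty}\longrightarrow{\rm Prob}\big(Y_1\ge Y_2\ge\dots\ge Y_K\ge0\ \text{on }[0,1]\big).$$

By Vervaat's theorem [12], $-\min B_1$ has the law of the area $\mathcal A$ under a standard Brownian excursion. This is the Airy distribution [13]. For one block size the limit is therefore ${\rm Prob}(\mathcal A\le x)$, where

$$x=\frac{n_1}{2\pi}\sqrt{N_1\Delta_1\Delta_2\Delta_3}.$$

The tail of this law is [14]

$${\rm Prob}(\mathcal A>x)\sim6\sqrt{6/\pi}\;x\,e^{-6x^2},\qquad6x^2=\frac{3n_1^2N_1}{2\pi^2}\Delta_1\Delta_2\Delta_3.\tag{9}$$

So the saddle (1) is the leading finite-rank correction to the scaling function, and (9) supplies its prefactor.

*Proof.* We use (4). Write $b(e^{i\alpha})=e^{i\psi(\alpha)}$, so that

$$\psi'=-\sum_j(\tau_je^{ij\alpha}+\bar\tau_je^{-ij\alpha}).$$

Realize the $\tau_j$ as square roots of their covariances applied to one fixed sequence of standard Gaussian vectors.

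For fixed $j$, we have $a^{(j)}_{kl}\sim j^3\Delta_1\Delta_2\Delta_3\min(N_k,N_l)$. The covariance of $\tau_j/\mathcal L$ therefore tends to $(2\pi j)^{-2}$ times the inverse of the matrix $\min(N_k,N_l)$. These are the covariances of the Fourier modes of $h_k:=Y_k-Y_{k+1}-x_k$.

Let $\delta=\min\Delta_i$ and $y=\delta/4$. By (3),

$$\|(a^{(j)})^{-1}-1\|\le6e^{-j\delta}(1-e^{-j\delta})^{-3}.$$

So $e^{jy}\tau_j/\mathcal L$ has standard deviation $O(1/j)$, uniformly in the limit.

A trigonometric polynomial $f$ of degree $D$ obeys $\|f\|_\infty\le CD^{1/4}\|f\|_4$. The modes $D\le j<2D$ thus have expected supremum $O(D^{-1/4})$, which is summable over dyadic $D$. Hence $\psi_k'/\mathcal L\to-h_k({\rm Re}\,\alpha/2\pi)$ in probability, uniformly on $|{\rm Im}\,\alpha|\le y$.

Since $|b|=1$ on the unit circle, $0\le\mathcal K_n\le1$. It follows that

$$1-{\rm tr}\,\mathcal K_n\le\det(1-\mathcal K_n)\le e^{-{\rm tr}\,\mathcal K_n},\qquad{\rm tr}\,\mathcal K_n=\sum_{u>n}(u-n)|b_u|^2.$$

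There are two cases.

- Suppose $\max(-h_k)<x_k$. Shifting the Fourier integral to ${\rm Im}\,\alpha=-y$ gives $|b_u|\le e^{-y(u-n_k+c'\mathcal L)}$ for some $c'>0$. Since $y\mathcal L\asymp\delta^{-1/2}$, the trace tends to $0$ and the determinant tends to $1$.
- Suppose $\max(-h_k)>x_k$. Parseval's identity gives
$$\sum_u|b_u|^2e^{iu\xi/\mathcal L}=\int\frac{d\alpha}{2\pi}\,e^{i\psi(\alpha+\xi/\mathcal L)-i\psi(\alpha)}\longrightarrow\int_0^1e^{-i\xi h_k}.$$
A positive fraction of the weight $|b_u|^2$ then lies at $u>n_k+c'\mathcal L$. The trace diverges and the determinant tends to $0$.

Equality has probability zero, because $\max(-h_k)$ is distributed as a multiple of $\mathcal A$. Bounded convergence in (4) completes the proof. ∎

### 2.4 Finite chemical potentials

We now take $K=1$ and $n_1\to\infty$ first, and work in the saddle-point approximation. Put

$$\Sigma=\Delta_1+\Delta_2+\Delta_3,\qquad\beta=N_1\Sigma,\qquad t=s^2=e^{-\beta}.$$

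We keep $\beta$ finite in either of two limits:

- (I) $\Delta_1,\Delta_2\to0$, with $\Delta_3$ and $N_1$ fixed.
- (II) All $\Delta_i\to0$ and $N_1\to\infty$.

In both, $a^{(j)}\simeq j^2(1-t^j)\Delta_1\Delta_2\Delta_3/\Sigma$. An even eigenvalue density $\rho$ with moments $\rho_j=\int\rho\,e^{ij\alpha}d\alpha$ then has action

$$\log\mathcal I=-n_1^2\,\frac{\Delta_1\Delta_2\Delta_3}\Sigma\,\mathcal E,\qquad\mathcal E=\sum_{j\ge1}j(1-t^j)\rho_j^2.$$

#### Solution with fixed support

Let $\rho$ be supported on $[-\theta,\theta]$, and impose its normalization with a multiplier $1/g$. On the support,

$$2\sum_jj(1-t^j)\rho_j\cos j\alpha=\frac1g.\tag{10}$$

Integrating against $\rho$ gives $\mathcal E=1/(2g)$.

We solve (10) by the shifted-resolvent method of Hoppe and of Kazakov, Kostov and Nekrasov [15]. Define

$$\omega(z)=\frac12\int d\alpha\,\rho(\alpha)\frac{e^{i\alpha}+z}{e^{i\alpha}-z},\qquad F(z)=g\,[\omega(z/s)-\omega(sz)].$$

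The function $F$ is holomorphic off the two arcs $s^{\pm1}e^{i\alpha}$, $|\alpha|\le\theta$. It satisfies $F(1/z)=F(z)$ and $F(0)=0$. On the inner arc, ${\rm Re}\,F$ jumps by $2\pi g\rho$, and the integral of (10) says that ${\rm Im}\,F=\alpha/2$.

The complement of the arcs is the image of the annulus $\sqrt p<|v|<1/\sqrt p$ under the circular slit map

$$z=s\,\frac{\vartheta(v/s)}{\vartheta(vs)},\qquad\vartheta(x)=\prod_{j\ge0}(1-p^jx)(1-p^{j+1}/x).$$

As $p$ runs from $0$ to $t$, $\theta$ runs from $0$ to $\pi$. Write $v=\sqrt p\,e^{i\phi}$ and $z=se^{i\alpha}$. On the inner boundary,

$$\alpha=-2\sum_j\frac{A_j}j\sin j\phi,\qquad A_j=\frac{(s^{-j}-s^j)\,p^{j/2}}{1-p^j}.$$

The boundary condition now fixes $F$ mode by mode:

$$F=\sum_j\frac{A_j\,p^{j/2}}{j(1-p^j)}\,(v^j+v^{-j}-s^j-s^{-j}).$$

The normalization of $\rho$ gives

$$g=-\frac1{2\pi}\oint F\,d\alpha=\sum_j\frac{A_j^2}{j}\,\frac{1+p^j}{1-p^j}=\sum_{l\ge1}l^2\log\frac{(1-p^l)^2}{(1-tp^l)(1-p^l/t)}.\tag{11}$$

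#### Varying the endpoints

Let a prime denote $\partial_\phi$ and a dot denote $p\,\partial_p$. The Jacobian $W=\dot F\alpha'-F'\dot\alpha$ is holomorphic in the annulus, because $F$ vanishes at $v=s^{\pm1}$ for all $p$. It is real on both boundaries, so it is constant. Integrating over $\phi$ and using (11) gives $W=-\dot g$.

The two series above satisfy $F'=\dot\alpha+i\alpha'/2$. At an endpoint $\alpha'=0$, so $\dot g=\dot\theta^2$. Hence

$$\frac{d\mathcal E}{d\theta}=-\frac{\dot\theta}{2g^2},$$

and the remaining saddle-point equation is $\dot g=0$.

This equation has no solution for $0<p<t$, so we continue $p$ past $t$. At $v=1$ we have $F'=0$ by symmetry. Thus $W$ vanishes if $\alpha'$ vanishes at $v=1$, which is the condition

$$2\sum_{j\ge1}\frac{(p/s)^j-s^j}{1-p^j}=1.\tag{12}$$

The left side increases from $0$ to $\infty$ on $t<p<s$, so there is exactly one root $p_*$ in this interval. Only the $l=1$ logarithm in (11) crosses its branch point. We obtain a conjugate pair of saddles,

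$$\log\mathcal I=-\frac{n_1^2\,\Delta_1\Delta_2\Delta_3}{2\,\Sigma\,G(\beta)},\qquad G(\beta)=\sum_{l\ge1}l^2\log\left|\frac{(1-p_*^l)^2}{(1-tp_*^l)(1-p_*^l/t)}\right|\pm i\pi.\tag{13}$$

Since $z(1)=-1$, their endpoints have $\theta=\pi\pm i\beta/2$. The two ends of the support are then separated by exactly a singular distance of the kernel. Corrections to the limits (I) and (II) therefore need not be analytic.

#### Small $\beta$ and the entropy

As $\beta\to0$, (12) gives $\log(p_*/t)\simeq\beta^2/\pi^2$. The $l=1$ term of $G$ is $\log(1/\beta)+O(1)$. Up to $O(1)$, the other terms sum to $\sum_ll^2\sinh^2(\beta/2)/\sinh^2(l\beta/2)$. Hence

$$G=\frac{\pi^2}{3\beta}+\log\frac1\beta+O(1).\tag{14}$$

The first term reproduces (1). For every $N_1$ it agrees with the rigorous tail (9).

In the trivial sector and in limit (I), the Legendre transform in $\Delta_1$ and $\Delta_2$ is elementary. In the conventions of [2],

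$$S=\underset\beta{\rm ext}\left[\frac{2Q_1Q_2}{N^2}\,G(\beta)+\beta Q_3\right]-2\pi iM^{12}.\tag{15}$$

This applies at fixed $Q_i/N^2$ with $Q_3\ll Q_1,Q_2\ll N^2$. It keeps the full dependence on $\chi=N^2Q_3/(Q_1Q_2)$. Formula (1) is its limit $\chi\to\infty$, and the first correction is $(Q_1Q_2/N^2)\log\chi$.

The condition ${\rm Im}\,S=0$ gave $M^{12}=0$ in [2]. For the upper sign in (13) it now gives

$$M^{12}=\frac{Q_1Q_2}{N^2}.$$

This is also the leading charge relation of small supersymmetric ${\rm AdS}_5$ black holes with $Q_3\ll Q_1,Q_2$. There it follows from the entropy formula $2\pi\sqrt{Q_1Q_2+Q_2Q_3+Q_3Q_1-N^2(J_1+J_2)/2}$ of [16].

## 3 Discussion

We have derived the constant in the black hole entropy (1) from the coefficients of the BMN index. The same constant appears in the tail of the exact scaling function and in the small-$\beta$ limit of the planar solution (13).

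Several problems remain open.

- Theorem 1 does not reach $J\sim N^2$. In that regime we have only the saddles (13), and we have not shown that they dominate. Extending the proof requires much sharper control of $T_m$ for $m\sim N$.
- Theorem 1 concerns equal fugacities. It bounds the largest three-charge coefficient from below, but does not determine it.
- The planar equations with three finite chemical potentials are still unsolved.
- All our statements concern a fixed vacuum sector. The sum over vacua has substantial cancellations [6], and we make no claim about its growth.

## A Giant graviton expansion

We prove the Lemma by rearranging Murthy's determinant expansion [11] according to powers of $q^N$. For the half-BPS index, such a rearrangement was carried out in [17].

### A.1 Determinant expansion

Let $x,y$ range over the variables $z_1,\dots,z_k,w_1,\dots,w_k$. Put $\varepsilon_z=1$ and $\varepsilon_w=-1$, and integrate each variable with $dx/2\pi ix$. We have

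$$\mathcal K_N(u,v)=\oint_{|w|<|z|}\frac{b(z)}{b(w)}\,\frac{z^{-u}w^{v}}{z/w-1}.$$

Insert this in the Fredholm series, sum over the indices and use the Cauchy determinant. This gives

$$\det(1-\mathcal K_N)=\sum_k\frac1{k!^2}\oint\prod_x\big(x^{-N}b(x)\big)^{\varepsilon_x}\prod_{x\ne y}(1-x/y)^{\varepsilon_x\varepsilon_y}.$$

Write $(1-q)^{-3}=\sum_a\gamma_aq^a$, with $\gamma_a=0$ for $a<0$. The average (4) gives the power series identity $\mathcal I=E^3\sum_kG_k$, where

$$G_k=\frac1{k!^2}\oint H\prod_xx^{-\varepsilon_xN},\qquad H=\prod_{x,y}{\prod_{a\ge0}}'\,(1-q^ax/y)^{\varepsilon_x\varepsilon_y\gamma_a}.$$

The prime omits the factors with $a=0$ and $x=y$. The contours satisfy $|q|<|w_j/z_i|<1$.

Extract $(-1)^k\prod_i(w_i/z_i)^k$ from the $a=0$ factors. Every remaining positive power of $z/w$ then carries at least the same power of $q$. By the Weyl integration formula,

$$G_k=(-1)^kq^{k(N+k)}\big(\kappa_k(N+k)+O(q)\big).\tag{16}$$

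Here $\kappa_k(n)$ is the dimension of the space of ${\rm SL}_k\times{\rm SL}_k$ invariants of degree $kn$ of three $k\times k$ matrices.

### A.2 Moving the contours

Fix $1\le k\le M$, $|q|=e^{-\delta}$ and $0<\eta<\delta/(2k+1)$. Write $x=q^{\ell_x}e^{u_x}$, with an integer *level* $\ell_x$.

We group the variables into clusters, each with a root. A root $x$ is integrated over ${\rm Re}\,u_x=\eta\nu_x$, where $\nu_{z_i}=i$ and $\nu_{w_i}=-i$. Initially each variable is its own cluster, at level zero. The *charge* of a cluster is $-\sum\varepsilon_x$, and its *depth* is $-\sum\varepsilon_x\ell_x$.

If some cluster is charged, choose by a fixed rule a cluster $C$ of positive charge, with root $x$. Lower ${\rm Re}\,u_x$ by $\delta$, keeping the differences within $C$ fixed. The shifted integral is the old one with all levels in $C$ raised by one.

The poles of $H$ occur where a ratio of variables lies in $q^{\mathbb Z}$. So for each other cluster, with root $y$, we cross one group of poles.

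- If $\nu_y<\nu_x$, the group lies near $u_x=u_y$.
- Otherwise it lies near $u_x=u_y+\log q$. We then raise the levels in $C$ by one, which moves the group to $u_x=u_y$.

Enclose the group by the loop $|u_x-u_y|=4^{j-2k}\eta$, where $j-1$ loops are already present. Then merge the two clusters, keeping the root $y$.

The earlier radii sum to less than a third of the new radius, and all radii sum to less than $\eta/3$. So the loop encloses exactly this group. In every resulting term, $|u_x-u_y|\ge4^{-2k}\eta$ for $x\ne y$, and each $u_x$ is within $\eta/3$ of its root.

Each step either increases the total depth $m$ or merges two clusters without decreasing it. Stop when $m>M$ or when all clusters are neutral. This gives at most $(2k)^{M+2k}$ terms, and their list does not depend on $N$ or $q$.

Each term is $q^{mN}$ times an integral of $He^{-N\sum\varepsilon_xu_x}$. The integral is independent of $\eta$, so it is holomorphic for $0<|q|<1$. Levels are at most $M+1$, so its pole at $q=0$ has order $O(M^6)$.

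**Matching property.** *In every cluster other than a single $z$, the $z$'s can be matched with distinct $w$'s of strictly greater level.*

To prove this, note that a merger never produces negative charge. The only negative clusters are therefore unmoved single $z$'s, at level zero.

Next, in a cluster whose root is a $z$, every $w$ has level at least one. This follows by induction, because a cluster rooted at a $w$ is raised before it merges into one rooted at a $z$.

So when a positive cluster absorbs a single $z$, it has an unmatched $w$ of greater level. All other steps preserve existing matchings.

For a neutral cluster $C$ of depth $m_C$, it follows that

$$\sum_{x\in C}\varepsilon_xq^{\ell_x}=(1-q)V_C(q),\qquad V_C(1)=m_C\ge|C|/2,\tag{17}$$

where the polynomial $V_C=\sum_iV_{C,i}\,q^i$ has nonnegative coefficients. In particular, $m\ge k$ when all clusters are neutral.

Define $q^{mN}T_m$ as the sum, over all $k$, of these terms of depth $m$. Together with (16) for $k>M$, this proves (a).

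### A.3 Degree in $N$

When all clusters are neutral, $\sum\varepsilon_xu_x$ is a linear form in the loop variables. As a function of those variables, $H$ is a holomorphic function $h$ times

$$\prod_C\prod_{x\ne y\in C}(u_x-u_y)^{\varepsilon_x\varepsilon_y\gamma_{\ell_y-\ell_x}}.$$

By (17), for any two clusters,

$$\sum_{x\in C,\,y\in C'}\ \sum_a\varepsilon_x\varepsilon_y\gamma_a\,q^{a+\ell_x-\ell_y}=-\frac{V_C(q)V_{C'}(1/q)}{q(1-q)}.\tag{18}$$

Take $C'=C$ and extract the constant term. The rational factor belonging to $C$ is then homogeneous of degree $-|C|-\sum_{i-j\le1}V_{C,i}V_{C,j}$.

The cluster has $|C|-1$ loops. Rotate all loop variables by a common phase. The only Taylor terms of $he^{-N\sum\varepsilon_xu_x}$ that contribute are those of degree

$$D=\sum_C\Big(1+\sum_{i-j\le1}V_{C,i}V_{C,j}\Big)\le\sum_C(1+m_C^2)\le m^2+1.$$

Thus $T_m$ is a polynomial in $N$ of degree at most $m^2+1$.

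Equality requires a single cluster with $V=q^\ell\big(i+(m-i)q\big)$. The coefficient of $N^{m^2+1}$ is then a constant times $h(0)$. Put $f=i(m-i)$. The right side of (18) becomes

$$-fq^{-2}-(m^2-f)q^{-1}-\frac{m^2}{1-q}.$$

Reading off the exponents gives

$$h(0)=\pm E^{m^2}(1-1/q)^{-m^2}\Big(\frac q{1+q}\Big)^f.$$

This is the form claimed in (c).

The case $f=0$ forces $k=m$, by (17). Compare the coefficients of $q^{mN+m^2}$ in $G_m$ using (16). For large $N$, $\kappa_m(N+m)$ is then a polynomial whose $N^{m^2+1}$ coefficient is $P_m(0)$.

For a representation of a connected semisimple group, the invariant ring has Krull dimension at least the dimension of the representation minus that of the group [18]. Here this bound is

$$3m^2-2(m^2-1)=m^2+2.$$

So the polynomial has degree exactly $m^2+1$. It takes nonnegative integer values at large integers, hence $P_m(0)\ge1/(m^2+1)!$. This proves (c).

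### A.4 Bound on the integrand

Choose $\eta=\delta^3/(2k+2)$. In a term of $T_m$, both $k$ and all levels are at most $m$. Each factor of $H$ has the form $(1-q^ne^{u_x-u_y})^{\pm1}$.

There are $O(m^5)$ factors with $n\le m$. By the separation of the $u_x$, each has modulus at most $(2/\delta)^{O(m)}$.

In the factors with $n>m$, replace $e^{u_x}$ by $\xi_C=e^{i\,{\rm Im}\,u_{\rm root}}$. This changes $\log|H|$ by at most a constant times

$$m^4\eta\sum_n\frac{n^2}{e^{n\delta/2}-1}=O(m^4).$$

By (18), the exponent of $1-q^n\xi_C/\xi_{C'}$ is then $-m_Cm_{C'}$. Extending this product to all $n\ge1$ costs a factor $(2/\delta)^{O(m^3)}$. Hence

$$|H|\le(2/\delta)^{O(m^6)}\exp\sum_{j\ge1}\frac1j\Big|\sum_Cm_C\xi_C^j\Big|^2\,{\rm Re}\,\frac{q^j}{1-q^j}.$$

Now $|\sum_Cm_C\xi_C^j|\le m$ and ${\rm Re}\,[q^j/(1-q^j)]\ge-|q|^j$. The exponential is therefore at most $|E|^{m^2}(1-|q|)^{-m^2}$.

This bounds $T_m$ at $N=0,\dots,m^2+1$. Interpolating in $N$ gives (b). ∎

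## References

1. D. Berenstein, J. Maldacena and H. Nastase, *Strings in flat space and pp waves from N=4 super Yang–Mills*, hep-th/0202021.
2. C.-M. Chang, *Witten index of BMN matrix quantum mechanics*, arXiv:2404.18442.
3. J. Choi, S. Choi, S. Kim, J. Lee and S. Lee, *Finite N black hole cohomologies*, arXiv:2312.16443.
4. S. Choi, S. Jeong and S. Kim, *The Yang–Mills duals of small AdS black holes*, arXiv:2103.01401.
5. E. Lee, *BMN-like matrix models*, arXiv:2602.22163.
6. C.-M. Chang, S. Duary and K. Liu, *Finite-N BMN index across all vacuum sectors*, arXiv:2605.25560.
7. C.-M. Chang and K. Liu, arXiv:2609.07872; S. Komatsu, E. Lee and C. Patel, arXiv:2609.13386; Z. Du, arXiv:2609.24649.
8. J. Kinney, J. Maldacena, S. Minwalla and S. Raju, *An index for 4 dimensional super conformal theories*, hep-th/0510251.
9. S. Choi, S. Kim, E. Lee and J. Lee, *From giant gravitons to black holes*, arXiv:2207.05172. See also M. Beccaria and A. Cabo-Bizet, arXiv:2308.05191.
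10. J. Geronimo and K. Case, J. Math. Phys. 20 (1979) 299; A. Borodin and A. Okounkov, *A Fredholm determinant formula for Toeplitz determinants*, math/9907165.
11. S. Murthy, *Unitary matrix models, free fermions, and the giant graviton expansion*, arXiv:2202.06897.
12. W. Vervaat, *A relation between Brownian bridge and Brownian excursion*, Ann. Probab. 7 (1979) 143.
13. S. Majumdar and A. Comtet, *Airy distribution function: from the area under a Brownian excursion to the maximal height of fluctuating interfaces*, cond-mat/0409566.
14. S. Janson and G. Louchard, *Tail estimates for the Brownian excursion area and other Brownian areas*, Electron. J. Probab. 12 (2007) 1600.
15. J. Hoppe, PhD thesis, MIT (1982); V. Kazakov, I. Kostov and N. Nekrasov, *D-particles, matrix integrals and KP hierarchy*, hep-th/9810035. For the trigonometric kernel see also T. Hollowood, hep-th/0302165.
16. S. Kim and K. Lee, *1/16-BPS black holes and giant gravitons in the AdS₅×S⁵ space*, hep-th/0607085.
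17. D. S. Eniceicu, *Comments on the giant-graviton expansion of the superconformal index*, arXiv:2302.04887.
18. V. Popov and E. Vinberg, *Invariant theory*, in Algebraic Geometry IV, Springer (1994).
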